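\documentclass[orivec]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\imp}{\rightarrow}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\vars}{\operatorname{vars}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\inst}{\operatorname{Inst}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sub}{\operatorname{sub}}

\begin{document}

\title{Decidability and Complexity of the Monadic Shallow Linear Fragment with Arbitrary Dismatching Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The monadic shallow linear fragment is known to be decidable with straight dismatching constraints. Constraints that compare subterms have so far been handled only for Horn clauses. We prove that the non-Horn fragment is decidable with arbitrary dismatching constraints, and even with polynomial disequalities, and that it is then ACKERMANN-complete. Among the constraints that are first-order definable over finite trees, this is the exact limit of decidability: for every finite language of such constraints, satisfiability is NEXPTIME-complete if they are all linear dismatching constraints, ACKERMANN-complete if they are all dismatching constraints but not all linear, and undecidable otherwise. The fragment with straight constraints is NEXPTIME-complete and has the finite model property.
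\end{abstract}

\section{Introduction}\label{sec:intro}

In a monadic shallow linear (MSL) clause, all predicates are monadic, positive literals have the form $P(x)$ or $P(f(x_1,\ldots,x_n))$, and no variable occurs twice among the positive literals. Weidenbach~\cite{Weidenbach99} proved the Horn case decidable. The same case appears in program analysis as the class $\mathcal{H}_1$~\cite{NNS02}, and it is EXPTIME-complete~\cite{Goubault05}. It has since been extended in two directions. Seidl and Reu\ss{} kept the Horn restriction and added disequalities between terms~\cite{SR11}, between subterms addressed by paths~\cite{SR12}, and between homomorphic images~\cite{RS17}. Teucke and Weidenbach~\cite{TW17} removed the Horn restriction. Their decision procedure also admits straight dismatching constraints (SDCs), which forbid a term to be an instance of a linear pattern with a single branch. They gave no complexity bound for this fragment, MSL(SDC), and left its finite model property open. That property was later shown for Horn clauses without constraints or disequations~\cite{TVW19}.

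This paper removes every restriction on the patterns. For example, in the non-Horn clause
\[
(S(g(x,y)) \imp P(x), Q(h(y));\ g(x,y)\neq g(g(z,v),z))
\]
the constraint excludes the instances in which $x$ has the form $g(y,\cdot)$. The termination proof of~\cite{TW17} does not extend to such clauses, because it needs that patterns of bounded depth give only finitely many constraints on a fixed set of variables. With a repeated variable this is false: the constraints $g(x,h^n(y))\neq g(z,z)$ are pairwise inequivalent.

Our first result is that MSL with arbitrary dismatching constraints, MSL(DC), is decidable in Ackermannian time, Theorem~\ref{theo:decide}. We prove this for a larger class of constraints, where function symbols are interpreted by polynomial maps and a constraint says that a polynomial does not vanish. This class also covers the term, path and homomorphism disequalities above, so the two directions have a common decidable extension. The proof bounds the depth of the ground instances needed in a refutation. Its main step replaces a non-Horn clause by a Horn clause without raising the degree of the constraint. The use of polynomial ideals follows work on tree transducers~\cite{SMK18} and on polynomial automata~\cite{BDSW17}.

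Our second result concerns linear patterns, which include the straight ones. Here satisfiability is NEXPTIME-complete, and satisfiable clause sets have finite models, Theorem~\ref{theo:linear}. This answers the question of~\cite{TW17} for the whole of MSL(SDC), including its unit disequations.

Our third result shows that neither of the first two can be extended to further constraints from the first-order theory of finite trees. A single definable relation that is not a dismatching constraint makes satisfiability undecidable. A single dismatching constraint that cannot be written with linear patterns makes it ACKERMANN-hard, Theorem~\ref{theo:classify}. Both lower bounds hold for Horn clauses. In particular, already $\mathcal{H}_1$ with term disequalities~\cite{SR11} has no primitive recursive decision procedure.

Section~\ref{sec:prelim} introduces the constraints. The three results are proved in Sections~\ref{sec:decide}, \ref{sec:linear} and~\ref{sec:classify}, and Section~\ref{sec:conclusion} lists the remaining questions.

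\section{Clauses with Dismatching and Polynomial Constraints: MSL(DC) and MSL(PC)}\label{sec:prelim}

A signature $\Sigma=(\MF,\MP)$ consists of finitely many function symbols, at least one of them a constant, and finitely many monadic predicates. It is part of the input, with arities in unary. The set of ground terms is $\T(\MF)$. Variables and constants have depth zero, $t|_\alpha$ is the subterm of $t$ at position $\alpha$, and $\varepsilon$ is the empty position. We write $\bar t$ for a tuple of terms. A term or tuple is \emph{linear} if no variable occurs twice in it.

An \emph{MSL clause} has the form $\Gamma\imp P_1(s_1),\ldots,P_k(s_k)$ with $k\geq 0$, where $\Gamma$ is any finite set of atoms, each $s_i$ is a variable or a term $f(x_1,\ldots,x_n)$ with $n\geq0$, and $(s_1,\ldots,s_k)$ is linear. It is \emph{Horn} if $k\leq 1$. The definition in~\cite{TW17} also admits \emph{unit disequations} $s\approx t\imp{}$ with $s$ and $t$ not unifiable. They hold in every Herbrand interpretation, so we disregard them except when we consider finite models.

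A \emph{constrained clause} is a pair $(C;\pi)$, where the constraint $\pi$ designates certain grounding substitutions as its \emph{solutions}. Clause sets $N$ are finite sets of constrained clauses. The set $\G(N)$ consists of the ground clauses $C\delta$ where $(C;\pi)\in N$ and $\delta$ is a solution of $\pi$. The subset $\G_b(N)$ uses only those $\delta$ that map all variables of $(C;\pi)$ to terms of depth at most $b$, and $\G_\infty(N)=\G(N)$. A \emph{Herbrand interpretation} $\I$ is a set of ground atoms, and $\tp_\I(t)=\{P\mid P(t)\in\I\}$ is the \emph{type} of $t$ in $\I$. We write $\I\models N$ for $\I\models\G(N)$, and call $N$ \emph{satisfiable} if there is such an $\I$.

A \emph{pattern} is a tuple $\bar s$ of terms, and $\inst(\bar s)$ is the set of its ground instances. A \emph{dismatching constraint} is a conjunction of expressions $\bar t\neq\bar s$. Its solutions are the $\delta$ with $\bar t\delta\notin\inst(\bar s)$ for every conjunct. The variables of $\bar s$ are local to the pattern and do not count as variables of the constrained clause. For instance, $(t,t')\neq(z,z)$ says that $t$ and $t'$ are different terms. MSL clauses with these constraints form the fragment \emph{MSL(DC)}. In \emph{MSL(LDC)} all patterns are linear. In \emph{MSL(SDC)} each pattern is a single linear term in which every function symbol has at most one non-variable argument.

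A \emph{polynomial interpretation} of dimension $m\geq1$ assigns to each $n$-ary $f\in\MF$ a polynomial map $\sem{f}\colon(\Q^m)^n\to\Q^m$. We let each variable stand for a block of $m$ indeterminates. A term $t$ then denotes a tuple $\sem{t}$ of $m$ polynomials in $\vars(t)$, and a ground term denotes a point of $\Q^m$. For a polynomial $p$ and a grounding substitution $\delta$, let $p(\delta)$ be the value of $p$ when each $x$ is set to $\sem{x\delta}$. A \emph{polynomial constraint} is a polynomial $p$, and its solutions are the $\delta$ with $p(\delta)\neq0$. An \emph{MSL(PC)} clause set consists of MSL clauses with polynomial constraints, together with one polynomial interpretation. Degree always means total degree.

\begin{lemma}[Encoding]\label{lem:encode}
An MSL(DC) clause set can be transformed in elementary time into an MSL(PC) clause set with the same ground instances. The dimension depends only on the set of patterns used.
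\end{lemma}

\begin{proof}
Identify the function symbols with distinct positive integers. The polynomial $\langle a,b\rangle=(a+b)^2+a$ is injective on $\N^2$, so
\[
\#f(t_1,\ldots,t_n)=\langle f,\langle\#t_1,\ldots\langle\#t_n,0\rangle\ldots\rangle\rangle
\]
is injective on ground terms. Let $\sym_\alpha(t)$ be the top symbol of $t|_\alpha$ and let $\sub_\alpha(t)=\#(t|_\alpha)$. Both are $0$ if $\alpha$ is not a position of $t$. The coordinates of $\sem{t}$ are these numbers, for $\alpha=\varepsilon$ and for all suffixes $\alpha$ of positions of terms in the patterns.

The coordinates of $f(t_1,\ldots,t_n)$ at $\varepsilon$ are polynomials in the $\sub_\varepsilon(t_i)$. Its coordinates at $i.\alpha$ are those of $t_i$ at $\alpha$ if $i\leq n$, and $0$ otherwise. Hence this is a polynomial interpretation.

Now $\bar t\delta\in\inst(\bar s)$ holds exactly if $\sym_\alpha(t_i\delta)=f$ whenever $s_i$ has the function symbol $f$ at $\alpha$, and $\sub_\alpha(t_i\delta)=\sub_{\alpha'}(t_j\delta)$ whenever $s_i|_\alpha$ and $s_j|_{\alpha'}$ are the same variable. So the sum of the squared differences of these equations expresses $\bar t\neq\bar s$. A product of polynomials expresses a conjunction.\qed
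\end{proof}

Disequalities between subterms at given positions are expressed in the same way. If $H$ is a tree homomorphism, then $t\mapsto\sem{H(t)}$ is again a polynomial interpretation, and several interpretations can be placed side by side. Thus disequalities between subterms of homomorphic images are polynomial constraints too. So is, for example, the condition that two terms differ in size.

We use the fast-growing functions $F_0(n)=n+1$, $F_{k+1}(n)=F_k^{n+1}(n)$ and $F_\omega(n)=F_{n+1}(n)$, where exponents denote iteration. The value $F_k(n)$ is monotone in $k$ and $n$ and exceeds $n$. Moreover, $F_1(n)\geq 2n$ and $F_2(n)\geq n^2$. The class ACKERMANN consists of the problems decidable in time $F_\omega(g(n))$ for some primitive recursive $g$. Hardness for it refers to primitive recursive reductions~\cite{Schmitz16}.

\section{Decidability of the MSL(DC) and MSL(PC) Fragments}\label{sec:decide}

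We show that an MSL(PC) clause set $N$ is satisfiable as soon as $\G_B(N)$ is, for a computable $B$. A model of $\G_B(N)$ will guide the construction of a tree automaton with polynomial constraints. As long as the automaton violates $N$, we add a transition that is true in the guiding model up to a slightly smaller depth. We then show that this process stops before the available depth is used up.

Termination rests on the following lemma. It combines the classical passage from chains of ideals to Dickson's lemma~\cite{Moreno92} with a length bound in the style of~\cite{FFSS11}. We include a proof because we need the bound uniformly in the dimension.

\begin{lemma}[Chains]\label{lem:chain}
Let $1\leq n\leq d_0$ and $d_i=F_2^i(d_0)$. Colour the indices $0\leq i<L$ with at most $d_0$ colours. For each $i$, let $q_i$ be a rational polynomial of degree at most $d_i$ in the same $n$ indeterminates, and let $a_i\in\Q^n$. Suppose that $q_i(a_i)\neq0$ for all $i$, and that $q_i(a_j)=0$ whenever $i<j$ have the same colour. Then $L\leq d_L\leq F_{2n+3}(d_0)$.
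\end{lemma}

\begin{proof}
Fix a monomial ordering that compares degrees first. Let $r_j$ be a remainder of $q_j$ on division by the $r_i$ with $i<j$ of the same colour. By induction, these $r_i$ lie in the ideal generated by the $q_i$ with $i<j$ of that colour, so they vanish at $a_j$. Hence $r_j(a_j)=q_j(a_j)\neq0$. Let $v_j\in\N^n$ be the exponent vector of the leading monomial of $r_j$. Division does not raise the degree, so the entries of $v_j$ are at most $d_j$. If $i<j$ have the same colour, then $v_j$ is smaller than $v_i$ in some coordinate, because $r_j$ is a remainder.

A \emph{box} of dimension $k$ is a subset of $\N^n$ obtained by fixing $n-k$ coordinates. We maintain a list of coloured boxes such that, before step $i$, every $v_j$ with $j\geq i$ lies in a box of its colour. We start with one copy of $\N^n$ per colour. Step $i$ removes a box that has the colour of $i$ and contains $v_i$. Let $k$ be its dimension. Later vectors of this colour in this box are smaller than $v_i$ in a free coordinate. So there are none if $k=0$. If $k>0$, we cover them by at most $nd_i$ new boxes of dimension $k-1$.

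Put $H_0=F_2$ and $H_k(y)=H_{k-1}^{ny+1}(y)$. The value $H_k(y)$ is monotone in $k$ and $y$ and exceeds $y$. If the list has $c_k$ boxes of dimension $k$ after $i$ steps, let
\[
\Phi_i=H_n^{c_n}(\cdots H_1^{c_1}(H_0^{c_0}(d_i))\cdots).
\]
We claim that $\Phi_{i+1}\leq\Phi_i$. If the removed box has dimension $0$, the two are equal, since $d_{i+1}=H_0(d_i)$. If it has dimension $k>0$, let $c=c_0+\cdots+c_{k-1}$ and $y=H_{k-1}^{c_{k-1}}(\cdots H_0^{c_0}(d_i)\cdots)$, so that $y\geq d_i+c$. The step replaces the inner value $H_k(y)$ of $\Phi_i$ by a value of at most
\[
H_{k-1}^{nd_i+c+1}(d_i)\leq H_{k-1}^{ny+1}(y)=H_k(y).
\]
This proves the claim, and therefore $d_L\leq\Phi_L\leq\Phi_0\leq H_n^{d_0}(d_0)$.

Finally, $H_k(y)\leq F_{2k+2}(y)$ for $y\geq n$, by induction on $k$: for $k\geq1$,
\[
H_k(y)\leq F_{2k}^{ny+1}(ny)=F_{2k+1}(ny)\leq F_{2k+1}(F_{2k+1}(y))\leq F_{2k+2}(y).
\]
Hence $d_L\leq F_{2n+2}^{d_0}(d_0)\leq F_{2n+3}(d_0)$.\qed
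\end{proof}

Up to Lemma~\ref{lem:bounded}, we fix an MSL(PC) clause set $N$ of dimension $m$ that has no positive literal of the form $P(x)$. Let $r\geq1$ bound the arities. Let $\ell\geq2$ bound $m$, $r$, $|\MF|$, $|\MP|$, the number of symbol occurrences in each clause, and the degrees of the constraints and of the maps $\sem{f}$. If $t$ has depth $i$, then $\sem{t}$ has degree at most $\ell^i$. We set
\[
d_0=\ell^{\ell+2}2^{\ell^2},\quad D=F_{2mr+3}(d_0),\quad W=F_{2m+3}(D),\quad B=F_{2mr+4}(d_0).
\]

\begin{definition}[Automaton]\label{def:automaton}
A \emph{transition} is a constrained clause
\[
(\Theta\imp P(f(x_1,\ldots,x_n));\,q),
\]
where $\Theta$ is a set of atoms $Q(x_i)$ and $q$ is a non-zero polynomial in $x_1,\ldots,x_n$. All transitions use the same variable names. An \emph{automaton} $\A$ is a finite set of transitions. Its least Herbrand model is $\I_\A$, and $\tp_\A$ denotes types in $\I_\A$. The transition above \emph{fires} at a ground term $f(\bar t)$ if $\Theta\{\bar x\mapsto\bar t\}\subseteq\I_\A$ and $q(\sem{\bar t})\neq0$. We write $w(\A)$ for the sum of the degrees of the constraints of $\A$, and put $\|\A\|=\ell^{\ell+1}(w(\A)+1)$.
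\end{definition}

Transitions are the usual solved form for the Horn fragment~\cite{Weidenbach99,NNS02,SR11}, with more general constraints. Note that $P(t)\in\I_\A$ if and only if some transition of $\A$ for $P$ fires at $t$.

\begin{definition}[Run Polynomial]\label{def:run}
Let $\A$ be an automaton, $t$ a term, and $\delta$ grounding for $t$. The polynomial $\rho_{t,\delta}$ is the product of the polynomials $q(\sem{t_1},\ldots,\sem{t_n})$, taken over all occurrences of non-variable subterms $f(t_1,\ldots,t_n)$ in $t$ and all transitions $(K;q)\in\A$ that fire at $f(t_1,\ldots,t_n)\delta$.
\end{definition}

The substitution $\delta$ only selects the factors. So $\rho_{t,\delta}$ is a polynomial in $\vars(t)$ whose degree is bounded independently of $\delta$, and $\rho_{t,\delta}(\delta)\neq0$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\I\models\G_b(\A)$, where $b\leq\infty$. Let $\delta$ and $\theta$ be grounding for $t$, with $\depth(t\theta)\leq b$, $\rho_{t,\delta}(\theta)\neq0$, and $\tp_\A(x\delta)\subseteq\tp_\I(x\theta)$ for all $x\in\vars(t)$. Then $\tp_\A(t\delta)\subseteq\tp_\I(t\theta)$. In particular, $\tp_\A(t)\subseteq\tp_\I(t)$ for ground $t$ of depth at most $b$.
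\end{lemma}

\begin{proof}
We use induction on $t$. For a variable, the claim is assumed. Let $t=f(t_1,\ldots,t_n)$ and $P\in\tp_\A(t\delta)$. Then some transition $(\Theta\imp P(f(\bar x));q)$ of $\A$ fires at $t\delta$. Every $\rho_{t_i,\delta}$ is a factor of $\rho_{t,\delta}$, so the induction hypothesis gives $\Theta\{\bar x\mapsto\bar t\theta\}\subseteq\I$. The polynomial $q(\sem{\bar t})$ is also a factor, so $q(\sem{\bar t\theta})\neq0$. Thus the instance of the transition at $\bar t\theta$ belongs to $\G_b(\A)$, and $P(t\theta)\in\I$.\qed
\end{proof}

The next lemma plays the role that pumping plays for tree automata with disequality constraints~\cite{CJ03}.

\begin{lemma}[Small Witnesses]\label{lem:witness}
Let $\|\A\|\leq D$, let $q$ be a polynomial of degree at most $D$ in one variable $y$, and let $t$ be ground with $q(\sem{t})\neq0$. Then there is a ground term $t'$ of depth at most $W$ with $q(\sem{t'})\neq0$ and $\tp_\A(t)\subseteq\tp_\A(t')$.
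\end{lemma}

\begin{proof}
Choose $t'$ of least size with the last two properties. Let $t'=t_0,t_1,\ldots,t_h$ be the subterms along a longest branch. Let $c_i$ be $t'$ with this occurrence of $t_i$ replaced by $y$, and put
\[
q_i=q(\sem{c_i})\cdot\rho_{c_i,\{y\mapsto t_i\}}.
\]
Then $q_i(\sem{t_i})\neq0$. Give $i$ the colour $\tp_\A(t_i)$. If $i<j$ have the same colour, then $q_i(\sem{t_j})=0$. Otherwise Lemma~\ref{lem:transfer}, with $\I=\I_\A$ and $b=\infty$, would show that the smaller term $c_i\{y\mapsto t_j\}$ has both properties.

Only $i$ non-variable subterms of $c_i$ contain $y$. The other ones are ground and contribute constant factors. As $y$ occurs at depth $i$, every subterm of $c_i$ denotes polynomials of degree at most $\ell^i$. So the degree of $q_i$ is at most $(i+1)D\ell^i\leq(2\ell)^iD\leq F_2^i(D)$. There are at most $2^\ell\leq D$ colours. Lemma~\ref{lem:chain}, with $n=m$ and initial value $D$, gives $h+1\leq W$.\qed
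\end{proof}

The positive literals of an MSL clause have no variables in common. Hence the assignments that falsify all of them form a Cartesian product. The following observation uses this to select one literal.

\begin{lemma}[Splitting]\label{lem:split}
Let the polynomial $V(\bar x_1,\ldots,\bar x_k)$ vanish on a product $X_1\times\cdots\times X_k$ of sets of rational points, and let $V(a_1,\ldots,a_k)\neq0$ for rational points $a_i$. Then $k\geq1$, and for some $i$ there is a polynomial $q(\bar x_i)$ with $\deg q\leq\deg V$ that vanishes on $X_i$ but not at $a_i$.
\end{lemma}

\begin{proof}
Take the largest $j\geq0$ such that $V(a'_1,\ldots,a'_j,a_{j+1},\ldots,a_k)\neq0$ for some $a'_1\in X_1,\ldots,a'_j\in X_j$. Then $j<k$. Choose $i=j+1$ and $q=V(a'_1,\ldots,a'_j,\bar x_i,a_{i+1},\ldots,a_k)$.\qed
\end{proof}

\begin{lemma}[Extension]\label{lem:extend}
Let $\|\A\|\leq D$, $b\geq W+\ell$, and $\I\models\G_b(N\cup\A)$. If $\I_\A\not\models N$, then there are a transition $(K;q)$ and a point $a$ such that
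\begin{enumerate}
\item[(i)] $\deg q\leq\|\A\|$,
\item[(ii)] $\I\models\G_{b-\ell}(\{(K;q)\})$, and
\item[(iii)] $q(a)\neq0$, whereas $q'(a)=0$ for all transitions $(K;q')\in\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $(C;p)\in N$ and a solution $\delta$ of $p$, of any depth, such that $C\delta$ is false in $\I_\A$. Write $C=\Gamma\imp P_1(f_1(\bar x_1)),\ldots,P_k(f_k(\bar x_k))$, and let $\bar y$ be the variables of $(C;p)$ outside $\bar x_1,\ldots,\bar x_k$. Put
\[
U=p\cdot\prod_{Q(t)\in\Gamma}\rho_{t,\delta}.
\]
Then $U(\delta)\neq0$. There are at most $\ell$ subterm occurrences in $\Gamma$, each of depth at most $\ell$. Hence $\deg U\leq\ell+\ell\cdot w(\A)\cdot\ell^\ell\leq\|\A\|$.

Apply Lemma~\ref{lem:witness} to each variable of $\bar y$ in turn, fixing all other arguments of $U$ at their current values. This yields a substitution $\theta$ that agrees with $\delta$ on all $\bar x_i$ and has $U(\theta)\neq0$. For $y\in\bar y$ it satisfies $\depth(y\theta)\leq W\leq b-\ell$ and
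\[
\tp_\A(y\delta)\subseteq\tp_\A(y\theta)\subseteq\tp_\I(y\theta),
\]
where the second inclusion holds by Lemma~\ref{lem:transfer}. Let $V(\bar x_1,\ldots,\bar x_k)$ result from $U$ by setting $\bar y$ to $\sem{\bar y\theta}$, and let $a_i=\sem{\bar x_i\delta}$. Then $V(a_1,\ldots,a_k)\neq0$.

For each $i$, consider the Horn clause
\[
K_i\;=\;\{Q(x)\mid x\in\bar x_i,\ Q\in\tp_\A(x\delta)\}\imp P_i(f_i(\bar x_i)).
\]
Let $X_i$ be the set of points $\sem{\bar t}$ such that $\bar t$ consists of ground terms of depth at most $b-\ell$ and $K_i\{\bar x_i\mapsto\bar t\}$ is false in $\I$.

We claim that $V$ vanishes on $X_1\times\cdots\times X_k$. Otherwise there are such tuples $\bar t_1,\ldots,\bar t_k$ with $V(\sem{\bar t_1},\ldots,\sem{\bar t_k})\neq0$. By linearity, there is a substitution $\theta'$ that maps each $\bar x_i$ to $\bar t_i$ and agrees with $\theta$ on $\bar y$. Then $U(\theta')\neq0$, so no factor of $U$ vanishes at $\theta'$. In particular, $C\theta'\in\G_b(N)$. We have $\tp_\A(x\delta)\subseteq\tp_\I(x\theta')$ for every variable $x$ of $C$, and the terms of $\Gamma\theta'$ have depth at most $b$. As $\Gamma\delta\subseteq\I_\A$, Lemma~\ref{lem:transfer} gives $\Gamma\theta'\subseteq\I$. But every $P_i(f_i(\bar t_i))$ is false in $\I$. So $\I\not\models C\theta'$, a contradiction.

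Lemma~\ref{lem:split} now provides an index $i$ and a polynomial $q$. Take $K=K_i$ and $a=a_i$, and rename the variables to the standard ones. Property~(i) follows from $\deg q\leq\deg U$. Property~(ii) says that $q$ vanishes on $X_i$. For~(iii), we know that $q(a)\neq0$. A transition $(K;q')\in\A$ with $q'(a)\neq0$ would fire at $f_i(\bar x_i)\delta$, and this would make $C\delta$ true in $\I_\A$.\qed
\end{proof}

\begin{lemma}[Bounded Instantiation]\label{lem:bounded}
If $\G_B(N)$ is satisfiable, then $\I_\A\models N$ for some automaton $\A$.
\end{lemma}

\begin{proof}
Let $\I\models\G_B(N)$ and $d_i=F_2^i(d_0)$. Writing $F$ for $F_{2mr+3}$, we have
\[
W+\ell D\leq F(D)+D^2\leq 2F(D)\leq F^3(d_0)\leq B.
\]
We construct automata $\A_0=\emptyset,\A_1,\ldots$ such that
\[
\|\A_i\|\leq d_i\leq D\qquad\text{and}\qquad\I\models\G_{B-i\ell}(N\cup\A_i).
\]
This holds for $i=0$. Suppose that it holds for $i$ and that $\I_{\A_i}\not\models N$. From $i<d_i\leq D$ we get $B-i\ell\geq W+\ell$. So Lemma~\ref{lem:extend} yields a transition $(K_i;q_i)$ and a point $a_i$. Let $\A_{i+1}=\A_i\cup\{(K_i;q_i)\}$. The condition on $\I$ is preserved by~(ii), and~(i) gives
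\[
\|\A_{i+1}\|\leq(1+\ell^{\ell+1})\|\A_i\|\leq d_i^2\leq d_{i+1}.
\]
To see that $d_{i+1}\leq D$, give each $j\leq i$ the colour $K_j$. There are at most $|\MP||\MF|2^{r|\MP|}\leq d_0$ colours. View the $q_j$ as polynomials in $mr\leq d_0$ indeterminates, and pad the $a_j$ with zeros. By~(i) and~(iii), Lemma~\ref{lem:chain} applies with $L=i+1$ and gives $d_{i+1}\leq F_{2mr+3}(d_0)=D$.

The $d_i$ increase strictly and stay below $D+1$. So the construction stops at some $i$, and then $\I_{\A_i}\models N$.\qed
\end{proof}

\begin{theorem}[MSL(DC) and MSL(PC) Decidability]\label{theo:decide}
Satisfiability of MSL(DC) and of MSL(PC) clause sets is decidable and belongs to ACKERMANN.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:encode}, it suffices to treat MSL(PC). As long as some clause has a positive literal $P(x)$, replace it by its instances under $\{x\mapsto f(\bar x)\}$ for all $f\in\MF$, with fresh $\bar x$, substituting $\sem{f(\bar x)}$ for $x$ in the constraint. This takes elementary time. It preserves the ground instances and, by linearity, the MSL form.

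By Lemma~\ref{lem:bounded}, the resulting set $N$ is satisfiable if and only if the finite propositional clause set $\G_B(N)$ is. Computing $B$, listing $\G_B(N)$ and testing it take time elementary in $B$ and the input size. Here $B=F_{2mr+4}(d_0)$, where $m$, $r$ and $d_0$ are elementary in the input size $n$. So the total time is at most $F_\omega(g(n))$ for an elementary function $g$.\qed
\end{proof}

\section{Linear Patterns and Finite Models}\label{sec:linear}

Linear patterns permit a much better bound. We first remove them from the clauses and then shrink a Herbrand model.

\begin{lemma}[Elimination]\label{lem:eliminate}
From an MSL(LDC) clause set $N$ one can compute in polynomial time an equisatisfiable set $N'$ of unconstrained MSL clauses such that every model of $N'$ satisfies $\G(N)$. If $N$ is Horn, then so is $N'$.
\end{lemma}

\begin{proof}
Regard the tuples in constraints as terms, using a fresh function symbol for each length. Take a fresh predicate $O$ with the clauses $O(x_1),\ldots,O(x_n)\imp O(f(\bar x))$ for the original symbols $f$. Take a fresh predicate $M_s$ for each subterm $s$ of a pattern. If $s=f(s_1,\ldots,s_n)$, add the clauses
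\[
\imp M_s(g(\bar y))\quad\text{for all }g\neq f,\qquad M_{s_i}(x_i)\imp M_s(f(\bar x))\quad\text{for }1\leq i\leq n.
\]
In the least model of these clauses, $O$ holds of the original ground terms. Since $s$ is linear, $M_s$ holds exactly of the ground terms that are not instances of $s$.

In each clause of $N$, replace every conjunct $t\neq s$ by the antecedent atom $M_s(t)$, and add $O(x)$ to the antecedent for every variable $x$. The resulting set $N'$ entails $\G(N)$. Conversely, a Herbrand model of $N$, joined with the least model above, satisfies $N'$.\qed
\end{proof}

For Horn clauses, the following bound is due to Teucke, Voigt and Weidenbach~\cite{TVW19}, who take a quotient of the least model. Our construction starts from an arbitrary Herbrand model.

\begin{lemma}[Small Models]\label{lem:small}
A satisfiable set of unconstrained MSL clauses without disequations has a model with at most $2^{|\MP|}$ elements.
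\end{lemma}

\begin{proof}
Let $\I$ be a Herbrand model. For $S\subseteq\MP$, let $\gamma(S)=\{t\mid S\subseteq\tp_\I(t)\}$. Define a structure $\mathfrak M$ on the subsets of $\MP$, in which $P$ holds of $S$ if $P\in S$, and
\[
f^{\mathfrak M}(S_1,\ldots,S_n)=\{P\mid P(f(\bar t))\in\I\text{ for all }\bar t\in\gamma(S_1)\times\cdots\times\gamma(S_n)\}.
\]
Restrict $\mathfrak M$ to the values of ground terms. For every assignment $\beta$, induction on $t$ shows:
\begin{equation}\label{eq:gamma}
\text{if }x\delta\in\gamma(\beta(x))\text{ for all }x\in\vars(t),\text{ then }t\delta\in\gamma(\beta(t)).
\end{equation}
In particular, $\gamma(S)\neq\emptyset$ for every element $S$.

Suppose that $\beta$ falsifies a clause $\Gamma\imp\Delta$. We choose terms $x\delta\in\gamma(\beta(x))$ as follows. For $P(f(\bar x))\in\Delta$, the definition of $f^{\mathfrak M}$ provides $\bar x\delta$ with $P(f(\bar x\delta))\notin\I$. For $P(x)\in\Delta$, write $\beta(x)=f^{\mathfrak M}(S_1,\ldots,S_n)$. The same definition provides $f(\bar t)\in\gamma(\beta(x))$ with $P(f(\bar t))\notin\I$, and we let $x\delta=f(\bar t)$. These choices do not conflict, because $\Delta$ is linear. For the remaining variables, take any term of $\gamma(\beta(x))$. By~(\ref{eq:gamma}), $\Gamma\delta\subseteq\I$. So $\I$ falsifies $(\Gamma\imp\Delta)\delta$, a contradiction.\qed
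\end{proof}

\begin{lemma}[Disequations]\label{lem:diseq}
If $s$ and $t$ are not unifiable, then $s\approx t$ has no solution in some finite algebra.
\end{lemma}

\begin{proof}
The standard unification rules transform $\{s\approx t\}$ into a system that contains a clash, or an equation $x\approx u$ where $x$ is a proper subterm of $u$. We show, from the last system to the first, that each is unsolvable in some finite algebra.

For a clash, interpret the two top symbols by different constant functions. For $x\approx u$, let $x$ occur in $u$ at position $i_1\ldots i_k$, and take the domain $(\mathbb Z/2)^k$. For $j<k$, coordinate $j$ of $f(v_1,\ldots,v_n)$ is coordinate $j+1$ of $v_{i_j}$. Coordinate $k$ is one plus the first coordinate of $v_{i_k}$. A coordinate is $0$ if the argument it refers to does not exist. Then $u$ and $x$ always differ in the first coordinate.

Deletion, orientation and variable elimination preserve solutions in every algebra. It remains to consider the decomposition of an equation $f(\bar s)\approx f(\bar t)$, with $f$ of arity $n$. Let the decomposed system be unsolvable in the finite algebra $\mathfrak B$. Define an algebra on $(n+1)$-tuples over $\mathfrak B$. On arguments with first components $\bar a$, the symbol $f$ returns $(f^{\mathfrak B}(\bar a),\bar a)$, and any other symbol $g$ returns $g^{\mathfrak B}(\bar a)$ in all components. The first projection is a homomorphism. It maps any solution of the system before decomposition to a solution of the decomposed system in $\mathfrak B$, so there is none.\qed
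\end{proof}

\begin{theorem}[Linear Patterns]\label{theo:linear}
Satisfiability is NEXPTIME-complete for each of MSL, MSL(SDC) and MSL(LDC), and EXPTIME-complete for their Horn fragments. If an MSL(LDC) clause set $N$, possibly with unit disequations, is satisfiable, then $\G(N)$ has a finite model.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:eliminate}. The Horn case then follows from the EXPTIME-completeness of unconstrained MSL Horn clauses~\cite{Goubault05}. In general, guess a structure of the size given by Lemma~\ref{lem:small}. Its function tables have exponential size, and there are exponentially many assignments to check.

For hardness, we use that satisfiability of clause sets without equality and without non-constant function symbols, but with predicates of any arity, is NEXPTIME-hard~\cite{Lewis80}. Given such a set, add for each constant $a$ the clauses
\[
\imp C_a(a),\qquad C_a(x),C_a(y)\imp E(e(x,y)),
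\]
with fresh symbols $C_a$, $E$, $e$. In each given clause, add $E(e(x,x))$ to the antecedent for every variable $x$. Replace each argument occurrence $t$ in a positive literal by a fresh variable $y$, and add $E(e(y,t))$ to the antecedent. Finally, replace each atom $R(\bar t)$ with a given predicate $R$ by $T(f_R(\bar t))$, with fresh $T$ and $f_R$. The result is an MSL clause set. It entails the translated ground instances of the given set. Conversely, a Herbrand model of the given set yields a model of the result, in which $C_a$ holds only of $a$ and $E$ only of the terms $e(a,a)$.

For the last claim, Lemmas~\ref{lem:eliminate} and~\ref{lem:small} give a finite model of the clauses other than the disequations. Form the direct product of its algebra with one algebra from Lemma~\ref{lem:diseq} for each disequation, and interpret the predicates through the first projection. This structure satisfies $\G(N)$.\qed
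\end{proof}

Linearity is needed for finite models. The clauses $(\imp P(g(x,y));(x,y)\neq(z,z))$ and $P(g(x,x))\imp{}$ are satisfiable together, but every model of their ground instances gives different values to different ground terms.

\section{Classification of First-Order Constraints}\label{sec:classify}

Fix a finite set $\MF_0$ of function symbols with a constant $c$ and at least one non-constant symbol, and let $\T_0=\T(\MF_0)$. A relation $R\subseteq\T_0^n$ is \emph{definable} if a first-order formula with equality as its only predicate defines it in the term algebra $\T_0$. Patterns, instances and complements of relations are taken over $\MF_0$. We use quantifier elimination for finite trees in the following form: every definable relation is a Boolean combination of sets $\inst(\bar s)$~\cite{Maher88,CL89}.

\begin{definition}[Constraint Language]\label{def:language}
A \emph{constraint language} $\Lambda$ is a finite set of definable relations. The fragment \emph{MSL($\Lambda$)} consists of the MSL clauses, over any signature containing $\MF_0$, whose constraints are conjunctions of expressions $R(\bar t)$ with $R\in\Lambda$. The solutions of $R(\bar t)$ are the $\delta$ with $\bar t\delta\in R$. A relation is \emph{[linear] dismatching} if its complement is a finite union of sets $\inst(\bar s)$ with [linear] patterns $\bar s$.
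\end{definition}

Thus $R$ is dismatching if it is defined by a constraint $\bar x\neq\bar s_1\wedge\cdots\wedge\bar x\neq\bar s_k$. Whether a definable set is a finite union of instance sets is the negation elimination problem, studied by Lassez and Marriott~\cite{LM87} and shown decidable by Tajine~\cite{Tajine93}. For the lower bounds we need a specific witness for the failure of negation elimination.

\begin{definition}[Encoding Equality]\label{def:encodes}
A relation $R$ \emph{encodes equality} if there are, over $\MF_0$, a ground term $\nu_0$, a non-variable term $u(x)$ with exactly one variable occurrence, and a tuple $\bar t(x,y)$, such that the \emph{numerals} $\nu_i=u^i(\nu_0)$ satisfy
\[
\bar t(\nu_i,\nu_j)\in R\iff i=j\qquad\text{for all }i,j\in\N.
\]
\end{definition}

A substitution $\sigma$, not necessarily grounding, \emph{satisfies} a quantifier-free formula $\varphi$ if $\varphi\sigma$ is true when equality is read as syntactic identity. We use twice the following fact. If $\sigma$ unifies two different terms, then $z\sigma=v\sigma$ for a variable $z$ in one of them and a subterm $v$ of the other with $z\notin\vars(v)$.

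\begin{lemma}\label{lem:thin}
Let $R$ be defined by a quantifier-free formula $\varphi(z_1,\ldots,z_n)$ that is not satisfied by the identity substitution. If $R$ does not encode equality, then there is an $h$ such that every tuple in $R$ has a component of depth at most $h$.
\end{lemma}

\begin{proof}
Fix a most general unifier $\sigma_E$ for every unifiable set $E$ of equations of $\varphi$, and let $h$ bound the depths of all terms $z_i\sigma_E$. Suppose that $\bar z\delta\in R$ and that all $z_i\delta$ are deeper than $h$. We show that $R$ encodes equality.

Let $E$ be the set of equations of $\varphi$ satisfied by $\delta$. Then $\delta$ is an instance of $\sigma_E$. So $\sigma_E$ satisfies the same equations of $\varphi$ as $\delta$, and hence satisfies $\varphi$. By the choice of $h$, no $z_i\sigma_E$ is ground.

Obtain $\sigma$ by replacing all variable occurrences in $\bar z\sigma_E$ by distinct variables. Every $z_i\sigma$ contains a variable that occurs in no other $z_j\sigma$. By the fact above, $\sigma$ unifies no two different terms over $\bar z$. So $\sigma$, like the identity, does not satisfy $\varphi$. We can pass from $\sigma$ to a renaming of $\sigma_E$ by identifying two variables at a time. Therefore there are a substitution $\tau$ and distinct variables $x,y$ such that $\tau$ does not satisfy $\varphi$, but $\tau\{y\mapsto x\}$ does.

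Let $d$ bound the depths of the terms in $\varphi\tau$. Take a non-constant $f\in\MF_0$, and let $u(x)$ be the $(d+1)$-fold iterate of $f(x,c,\ldots,c)$. Consider any $\theta$ that maps distinct variables to distinct terms $u^j(c)$ with $j\geq1$. It unifies no two different terms of depth at most $d$. Indeed, suppose $z\theta=v\theta$ with $z\notin\vars(v)$ and $\depth(v)\leq d$. Each variable of $v$ is then mapped to a proper subterm of $z\theta$, whose depth is smaller by at least $d+1$. As also $\depth(z\theta)>d$, we get $\depth(v\theta)<\depth(z\theta)$, which is absurd.

Let $w_1,\ldots,w_k$ be the variables of $\bar z\tau$ other than $x$ and $y$. Let $\bar t(x,y)$ be $\bar z\tau$ with each $w_j$ replaced by $u^j(c)$, and let $\nu_0=u^{k+1}(c)$. By the previous paragraph, $\bar t(\nu_i,\nu_j)$ satisfies the same equations of $\varphi$ as $\tau$ if $i\neq j$, and the same as $\tau\{y\mapsto x\}$ if $i=j$. So $R$ encodes equality.\qed
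\end{proof}

\begin{lemma}[Structure of Definable Relations]\label{lem:structure}
Let $R\subseteq\T_0^n$ be definable.
\begin{enumerate}
\item[(i)] If $R$ does not encode equality, then $R$ is dismatching.
\item[(ii)] If neither $R$ nor its complement encodes equality, then $R$ is linear dismatching.
\end{enumerate}
\end{lemma}

\begin{proof}
For a pattern $\bar w$ with variables $\bar z$, let $R_{\bar w}=\{\bar z\delta\mid\bar w\delta\in R\}$. The hypotheses of (i) and (ii) pass from $R$ to $R_{\bar w}$, because a witnessing tuple for $R_{\bar w}$ can be substituted into $\bar w$. If $R_{\bar w}$ is dismatching, then $\inst(\bar w)\setminus R$ is a finite union of instance sets. Their patterns can be taken linear if $\bar w$ is linear and $R_{\bar w}$ is linear dismatching.

We first reduce to quantifier-free formulas. Write $R$ as a Boolean combination of sets $\inst(\bar s)$ with patterns of depth at most $d$. Cut each ground tuple by replacing its subterms at positions of length $d+1$ by distinct variables. Up to renaming, this gives finitely many linear patterns $\bar w$, and their instances cover $\T_0^n$. For such a $\bar w$, whether the function symbols of $\bar s$ agree with $\bar w\delta$ does not depend on $\delta$. If they agree, then $\bar w\delta\in\inst(\bar s)$ is a conjunction of equations between subterms of $\bar w\delta$. So $R_{\bar w}$ has a quantifier-free definition, and it suffices to prove the lemma for such relations.

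Let $R$ be defined by a quantifier-free $\varphi(z_1,\ldots,z_n)$. We use induction on $n$, where $n=0$ is trivial. Each $R_{\bar w}$ is again quantifier-free definable, so the induction hypothesis applies to it if $\bar w$ has fewer than $n$ variables.

Let $L_h$ be the set of tuples all of whose components are deeper than $h$. Cutting at length $h+1$ shows that $L_h$ is a finite union of instance sets of linear patterns. The tuples outside $L_h$ are covered by the finitely many linear patterns $\bar z\{z_i\mapsto t\}$ with $t$ ground of depth at most $h$, and these have $n-1$ variables. Hence the induction step is complete, for both claims, whenever some $L_h$ is contained in $R$ or disjoint from $R$.

For (ii), the identity fails to satisfy one of $\varphi$ and $\neg\varphi$, and Lemma~\ref{lem:thin} for that formula provides such an $h$. For (i), the same argument applies if the identity does not satisfy $\varphi$. If it does, then every tuple outside $R$ satisfies some equation of $\varphi$ with two different sides. The tuple is then an instance of $\bar z\sigma$, where $\sigma$ is a most general unifier of that equation. These finitely many patterns have fewer than $n$ variables, and the induction hypothesis applies to them.\qed
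\end{proof}

The next reduction stores a counter as the difference of two numerals, so that neither incrementing nor decrementing has to decompose a term. It is a term analogue of the hardness proof for polynomial automata in~\cite{BDSW17}.

\begin{lemma}[Hardness]\label{lem:hard}
If the complement of $R$ encodes equality, then satisfiability of Horn MSL($\{R\}$) clause sets is ACKERMANN-hard.
\end{lemma}

\begin{proof}
We have $\bar t(\nu_i,\nu_j)\in R$ exactly if $i\neq j$. A reset counter machine has finitely many states, $k$ counters over $\N$, and instructions that lead from a state $q$ to a state $q'$. An instruction increments a counter, decrements a counter that is positive, or resets a counter to zero. It is ACKERMANN-hard to decide whether a state $q_f$ is reachable from a state $q_0$ with all counters initially zero~\cite{Schnoebelen10}.

Take a fresh symbol $g$, a predicate $P_q$ for each state, and $s=g(x_1,y_1,\ldots,x_k,y_k)$. An instruction from $q$ to $q'$ on counter $i$ becomes one of the clauses
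\[
\begin{array}{l@{\qquad}l}
\text{increment:} & P_{q'}(s\{x_i\mapsto u(x_i)\})\imp P_q(s),\\[2pt]
\text{decrement:} & (P_{q'}(s\{y_i\mapsto u(y_i)\})\imp P_q(s);\ R(\bar t(x_i,y_i))),\\[2pt]
\text{reset:} & P_{q'}(s\{x_i\mapsto\nu_0,\,y_i\mapsto\nu_0\})\imp P_q(s).
\end{array}
\]
Add the clauses $\imp P_{q_f}(s)$ and $P_{q_0}(g(\nu_0,\ldots,\nu_0))\imp{}$.

Say that $P_q(g(\nu_{a_1},\nu_{b_1},\ldots,\nu_{a_k},\nu_{b_k}))$, with all $a_i\geq b_i$, represents the configuration with state $q$ and counters $a_i-b_i$. The ground instances with such a succedent are the unit clause, if $q=q_f$, and one instance for each instruction enabled in that configuration. The antecedent of the latter represents the successor configuration. So such an atom is derivable from the definite clauses exactly if its configuration can reach $q_f$. Hence the clause set is unsatisfiable if and only if $q_f$ is reachable. The claim follows since ACKERMANN is closed under complement.\qed
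\end{proof}

Unrestricted equality tests are known to cause undecidability, see e.g.~\cite{TVW19}. Equality on numerals is already enough.

\begin{lemma}[Undecidability]\label{lem:undecidable}
If $R$ encodes equality, then satisfiability of Horn MSL($\{R\}$) clause sets is undecidable.
\end{lemma}

\begin{proof}
We reduce the halting problem of two-counter machines with zero tests~\cite{Minsky67}. The numerals form a regular tree language. So there are definite MSL clauses in whose least model a predicate $M$ holds exactly of the numerals. Let $s=g(x_1,x_2)$ with $g$ fresh. An instruction from $q$ to $q'$ on counter $i$ becomes one of the clauses
\[
\begin{array}{l@{\qquad}l}
\text{increment:} & P_{q'}(s\{x_i\mapsto u(x_i)\})\imp P_q(s),\\[2pt]
\text{decrement:} & (M(y),P_{q'}(s\{x_i\mapsto y\})\imp P_q(s);\ R(\bar t(x_i,u(y)))),\\[2pt]
\text{zero test:} & (P_{q'}(s)\imp P_q(s);\ R(\bar t(x_i,\nu_0))).
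\end{array}
\]
Add $\imp P_{q_f}(s)$ for the halting state. As before, $P_q(g(\nu_a,\nu_b))$ is derivable exactly if the machine halts from state $q$ with counters $a$ and $b$. Adding $P_{q_0}(g(\nu_0,\nu_0))\imp{}$ completes the reduction.\qed
\end{proof}

\begin{theorem}[Classification]\label{theo:classify}
Let $\Lambda$ be a constraint language. Satisfiability of MSL($\Lambda$) is
\begin{enumerate}
\item[(i)] NEXPTIME-complete, if all relations in $\Lambda$ are linear dismatching,
\item[(ii)] ACKERMANN-complete, if all are dismatching and some relation is not linear dismatching,
\item[(iii)] undecidable, if some relation is not dismatching.
\end{enumerate}
The same holds for Horn clauses, with EXPTIME in place of NEXPTIME.
\end{theorem}

\begin{proof}
Case (iii) follows from Lemmas~\ref{lem:structure}(i) and~\ref{lem:undecidable}.

In the other cases, add Horn clauses for a fresh predicate $O$ whose least interpretation is $\T_0$, as in Lemma~\ref{lem:eliminate}. If the complement of $R$ is $\bigcup_j\inst(\bar s_j)$, replace $R(t_1,\ldots,t_n)$ by the constraint $\bigwedge_j\bar t\neq\bar s_j$ and the antecedent atoms $O(t_1),\ldots,O(t_n)$. This preserves satisfiability and the Horn property. Theorems~\ref{theo:decide} and~\ref{theo:linear} now give the upper bounds. The lower bounds of Theorem~\ref{theo:linear} need no constraints, which settles (i).

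In case (ii), take $R\in\Lambda$ that is not linear dismatching. By Lemma~\ref{lem:structure}(ii), $R$ or its complement encodes equality. By Lemma~\ref{lem:undecidable}, the first alternative contradicts the upper bound just proved. So Lemma~\ref{lem:hard} applies.\qed
\end{proof}

\begin{corollary}\label{cor:complete}
Satisfiability of MSL(DC) and of MSL(PC) is ACKERMANN-complete. Hardness holds for Horn clauses whose only constraints are disequalities between two variables.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem:hard} uses the constraint only on numerals, so it works unchanged with $(x_i,y_i)\neq(z,z)$ in place of $R(\bar t(x_i,y_i))$. The rest follows from Lemma~\ref{lem:encode} and Theorem~\ref{theo:decide}.\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Straightness of the patterns is not needed for the decidability of MSL clauses. Among the first-order constraints over finite trees, the dismatching constraints are exactly those that preserve decidability, and the linear ones are exactly those that preserve elementary complexity. Outside that theory, polynomial constraints can be added within the same Ackermannian bound.

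The reduction of Lemma~\ref{lem:hard} uses function symbols of unbounded arity. For a fixed constraint language this is unavoidable: the dimension $m$ is then fixed, so bounded arity makes the bound $F_{2mr+4}(d_0)$ primitive recursive. We have not determined the exact complexity for each arity.

Our decision procedure instantiates clauses up to a very large depth and is not meant for implementation. It remains open whether ordered resolution, with a suitable redundancy criterion, decides MSL(DC). Such a procedure would allow the approximation refinement calculus of~\cite{TW17} to keep non-linear constraints in its approximations.

\begin{thebibliography}{99}

\bibitem{BDSW17}
M.~Benedikt, T.~Duff, A.~Sharad, and J.~Worrell.
Polynomial automata: Zeroness and applications.
In \emph{LICS}, 2017.

\bibitem{CJ03}
H.~Comon and F.~Jacquemard.
Ground reducibility is EXPTIME-complete.
\emph{Information and Computation}, 187(1), 2003.

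\bibitem{CL89}
H.~Comon and P.~Lescanne.
Equational problems and disunification.
\emph{Journal of Symbolic Computation}, 7, 1989.

\bibitem{FFSS11}
D.~Figueira, S.~Figueira, S.~Schmitz, and Ph.~Schnoebelen.
Ackermannian and primitive-recursive bounds with Dickson's lemma.
In \emph{LICS}, 2011.

\bibitem{Goubault05}
J.~Goubault-Larrecq.
Deciding $\mathcal{H}_1$ by resolution.
\emph{Information Processing Letters}, 95(3):401--408, 2005.

\bibitem{LM87}
J.-L. Lassez and K.~Marriott.
Explicit representation of terms defined by counter examples.
\emph{Journal of Automated Reasoning}, 3(3), 1987.

\bibitem{Lewis80}
H.~R. Lewis.
Complexity results for classes of quantificational formulas.
\emph{Journal of Computer and System Sciences}, 21(3), 1980.

\bibitem{Maher88}
M.~J. Maher.
Complete axiomatizations of the algebras of finite, rational and infinite trees.
In \emph{LICS}, 1988.

\bibitem{Minsky67}
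M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Moreno92}
G.~Moreno~Soc\'{\i}as.
Length of polynomial ascending chains and primitive recursiveness.
\emph{Mathematica Scandinavica}, 71, 1992.

\bibitem{NNS02}
F.~Nielson, H.~Riis Nielson, and H.~Seidl.
Normalizable Horn clauses, strongly recognizable relations, and Spi.
In \emph{SAS}, LNCS 2477, pages 20--35, 2002.

\bibitem{RS17}
A.~Reu\ss{} and H.~Seidl.
Paths, tree homomorphisms and disequalities for $\mathcal{H}_1$-clauses.
\emph{Mathematical Structures in Computer Science}, published online 2017.

\bibitem{Schmitz16}
S.~Schmitz.
Complexity hierarchies beyond elementary.
\emph{ACM Transactions on Computation Theory}, 8(1), 2016. arXiv:1312.5686.

\bibitem{Schnoebelen10}
Ph.~Schnoebelen.
Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets.
In \emph{MFCS}, 2010.

\bibitem{SMK18}
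H.~Seidl, S.~Maneth, and G.~Kemper.
Equivalence of deterministic top-down tree-to-string transducers is decidable.
\emph{Journal of the ACM}, 65(4), 2018. arXiv:1503.09163.

\bibitem{SR11}
H.~Seidl and A.~Reu\ss.
Extending $\mathcal{H}_1$-clauses with disequalities.
\emph{Information Processing Letters}, 111(20):1007--1013, 2011.

\bibitem{SR12}
H.~Seidl and A.~Reu\ss.
Extending $\mathcal{H}_1$-clauses with path disequalities.
In \emph{FoSSaCS}, 2012.

\bibitem{Tajine93}
M.~Tajine.
The negation elimination from syntactic equational formula is decidable.
In \emph{RTA}, LNCS 690, pages 316--327, 1993.

\bibitem{TVW19}
A.~Teucke, M.~Voigt, and C.~Weidenbach.
On the expressivity and applicability of model representation formalisms.
In \emph{FroCoS}, 2019. arXiv:1905.03651.

\bibitem{TW17}
A.~Teucke and C.~Weidenbach.
Decidability of the monadic shallow linear first-order fragment with straight dismatching constraints.
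In \emph{CADE}, 2017. arXiv:1703.02837.

\bibitem{Weidenbach99}
C.~Weidenbach.
Towards an automatic analysis of security protocols in first-order logic.
In \emph{CADE}, 1999.

\end{thebibliography}

\end{document}
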